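\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[A minimum principle for slices]{A minimum principle for two-dimensional slices of open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point is exceptional for an open set $D\subset\C^n$ if all two-dimensional slices of $D$ through it are pseudoconvex. Both main theorems of Nikolov and Pflug on such points are derived from an elementary minimum principle. The Hausdorff measure hypothesis in the second one turns out to be superfluous: a $\mathcal C^1$-smooth open set with one $\mathcal C^2$-smooth non-pseudoconvex boundary point has no exceptional points.
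\end{abstract}

\maketitle

The pseudoconvexity of an open set $D\subset\C^n$ can be read off from its intersections with the two-dimensional complex affine planes (see \cite{Hit}, \cite{Jac}). One may ask whether the planes through a single point suffice. A point $a\in\C^n$ is called \textit{exceptional for $D$} if $D\cap P$ is pseudoconvex or empty for each such plane $P\ni a$. We write $S$ for the set of non-exceptional points. For non-pseudoconvex $D$ and $n\ge3$ the following is known:

\begin{enumerate}
\item[(i)] the exceptional points lie in a complex hyperplane \cite{NT}, and even in an affine subspace of codimension two \cite{Por};

\item[(ii)] the vertex of the cone $\{|z_3|^2<|z_1|^2+|z_2|^2<4|z_3|^2\}\subset\C^3$ is exceptional, although the boundary is smooth elsewhere \cite{NT};

\item[(iii)] if $n=3$ and the Hessian at a boundary point $p$ satisfies a sign condition, then the exceptional points, if there are any, lie on a complex line which is contained in $\partial D$ near $p$ \cite[Theorem 2]{NP};

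\item[(iv)] there are no exceptional points if $\partial D$ is $\mathcal C^1$-smooth, is $\mathcal C^2$-smooth off a set of zero $(2n-2)$-Hausdorff measure, and violates the Levi condition at one of its $\mathcal C^2$-smooth points \cite[Theorem 6]{NP}.
\end{enumerate}

The proof of (iii) in \cite{NP} uses envelopes of holomorphy of Reinhardt domains, an extension argument across a line, and a separate study of degenerate Hessians. The proof of (iv) follows the least Levi eigenvalue along rays and discards, by a covering argument, the rays that meet the singular set. Below, both results are obtained by minimizing explicit functions on
$$F:=\C^n\setminus D.$$
The only fact from complex analysis that the two proofs need is the Kontinuit\"atssatz: if $f_t$, $0\le t\le\eta$, is a continuous family of closed analytic discs, and a pseudoconvex open set contains the discs $f_t$, $t>0$, and the boundary of $f_0$, then it contains the disc $f_0$.

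Lemma \ref{levi} is the classical argument of E.~E.~Levi, which was applied to slices in \cite{NT}. The local cone structure of $\partial D$ and the reduction to (\ref{ray}) in the proof of Theorem \ref{smooth} come from \cite{NT} and \cite{NP}. Testing a closed set by local extrema of smooth functions is familiar from \cite[Theorem 4.1.25]{Hor} and \cite{Slo}, and penalty terms are a standard device for viscosity solutions \cite{CIL}.\footnote{The result of \cite{Por} is quoted from memory and is not used. We could not consult its proof, which may overlap with Proposition \ref{key}.}

For a real function $\rho$ we put $\partial\rho(p)X=\sum_j\rho_{z_j}(p)X_j$ and denote its Levi form by $\LL\rho(p;X)$. Call $\rho$ \textit{Levi-concave at $p$} if $\partial\rho(p)\neq0$ and there is a vector $X$ with
\begin{equation}\label{conc}
\partial\rho(p)X=0,\qquad \LL\rho(p;X)<0.
\end{equation}
This condition does not depend on the holomorphic coordinates. For $\mathcal C^2$-functions it persists under small changes of $p$ and $\mathcal C^2$-small changes of $\rho$.

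\begin{lemma}\label{levi}
Let $\rho$ be twice differentiable at $p\in F$, and let $\rho|_F$ have a local minimum at $p$. If $X$ satisfies {\rm(\ref{conc})} and $\partial\rho(p)V\ne0$, then $D\cap(p+\C X+\C V)$ is non-pseudoconvex.

Consequently, if $\rho$ is Levi-concave at $p$ and $a$ is exceptional, then $a\neq p$ and $\partial\rho(p)(a-p)=0$.
\end{lemma}

\begin{proof}
Normalize so that $\rho(p)=0$ and $\partial\rho(p)V=1$. Put
$$f_t(\zeta)=p+\zeta X-(c\zeta^2+t)V,\qquad c=\tfrac12\sum_{j,k}\rho_{z_jz_k}(p)X_jX_k.$$
For $t\ge0$, Taylor's formula gives
$$\rho(f_t(\zeta))=-2t+\LL\rho(p;X)|\zeta|^2+o(t+|\zeta|^2).$$
So $f_t(\zeta)\in D$ for all small $(t,\zeta)\neq(0,0)$ with $t\geq0$, while $f_0(0)\notin D$. Hence the Kontinuit\"atssatz fails for the slice. For the last assertion, use any admissible $V$ if $a=p$, and use $V=a-p$ if $\partial\rho(p)(a-p)\ne0$.
\end{proof}

When the origin is exceptional, we work on $\{z_1\ne0\}$ in the \textit{cone coordinates} $(\lambda,w)\in(\C\setminus\{0\})\times\C^{n-1}$ given by $z=(\lambda,\lambda w)$. The lines through the origin become the sets $\{w=\mathrm{const}\}$, and $\partial\rho(z)z=\lambda\rho_\lambda$. Thus Lemma \ref{levi} yields the following \textit{minimum principle}:
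\begin{equation}\label{mp}
\begin{gathered}
\text{$\rho_\lambda=0$ at every local minimum point of $\rho|_F$}\\
\text{at which $\rho$ is Levi-concave.}
\end{gathered}
\end{equation}

Both theorems rest on the next proposition. It says that an inner Levi-concave barrier slides along the line through the exceptional point.

\begin{proposition}\label{key}
Let the origin be exceptional and let $(\lambda_0,w_0)\in F$. Let $q$ be a $\mathcal C^2$-function of $w$ alone which vanishes and is Levi-concave at $w_0$. Assume that $q(w)>0$ for all $w\ne w_0$ close to $w_0$ with $(\lambda_0,w)\in F$. Then, near $(\lambda_0,w_0)$,
$$\{q<0\}\subset D\quad\text{and}\quad\{w=w_0\}\subset\partial D.$$
\end{proposition}

\begin{proof}
Take a closed ball $K$ centered at $w_0$ on which $q$ is Levi-concave and the positivity assumption holds. As $F$ is closed, there are $\delta>0$ and a disc $\Delta\subset\C\setminus\{0\}$ centered at $\lambda_0$ such that $q\ge\delta$ on $F\cap(\Delta\times\partial K)$. We show that
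$$m(\lambda):=\min\{q(w):w\in K,\ (\lambda,w)\in F\}\qquad(\min\varnothing=+\infty)$$
is constant on $\Delta$.

Given $\lambda_1\in\Delta$, let $\varphi$ map $\Delta$ conformally onto the unit disc with $\varphi(\lambda_1)=0$, and put $\psi=1/(1-|\varphi|^2)$. Then $\psi$ is positive, tends to $+\infty$ at $\partial\Delta$, and has $\lambda_1$ as its only critical point. For $t>0$ the function $q(w)+t\psi(\lambda)$ attains its minimum on $F\cap(\Delta\times K)$. If $t\psi(\lambda_0)<\delta$, this minimum is less than $\delta$, so it is not attained on $\Delta\times\partial K$. The function is Levi-concave (use vectors with zero $\lambda$-component). Hence (\ref{mp}) forces $\lambda=\lambda_1$ at the minimum point, and so
$$m(\lambda_1)\le m(\lambda)+t\psi(\lambda),\qquad\lambda\in\Delta.$$
Let $t\to0$. Since $\lambda_1$ and $\lambda$ are arbitrary, $m\equiv m(\lambda_0)=0$. This gives the first inclusion.

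For small $\eps>0$ the same argument applies to $q+\eps\|w-w_0\|^2$, with the same $K$ and $\Delta$. Thus, for each $\lambda\in\Delta$, this function vanishes at some $w\in K$ with $(\lambda,w)\in F$. But $q(w)\ge0$, so $w=w_0$. Therefore the points of $\Delta\times\{w_0\}$ belong to $F$. They are limits of points of $\{q<0\}$, so they belong to $\partial D$.
\end{proof}

We can now prove \cite[Theorem 2]{NP}.

\begin{theorem}\label{line}
Let $D\subset\C^3$ be open and $p\in\partial D$. Let $r$ be a $\mathcal C^1$-defining function of $D$ near $p$ which is twice differentiable at $p$. Denote by $T_p$ the complex tangent hyperplane at $p$, and by $H$ the real Hessian of $r$ at $p$ restricted to $T_p$. Assume that two eigenvalues of $H$ are negative and a third one is non-positive.

If $S\ne\C^3$, then there is a complex line $l\subset T_p$ through $p$ such that:
\begin{enumerate}
\item[(a)] near $p$, one has $l\subset\partial D$ and $T_p\setminus l\subset D$;
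\item[(b)] $H$ and the Levi form vanish along $l$; moreover, $H$ has two negative and two zero eigenvalues, and the Levi form on $T_p$ has one negative and one zero eigenvalue;
\item[(c)] a point $b$ lies in a two-dimensional plane $P\ni p$ with $D\cap P$ non-pseudoconvex if and only if $b\notin l$ or $b=p$; in particular, $S\supset(\C^3\setminus l)\cup\{p\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For complex tangent vectors $X$ we have
\begin{equation}\label{trace}
4\LL r(p;X)=H(X,X)+H(iX,iX).
\end{equation}
The real span $W$ of the three eigenvectors in question contains a complex line, namely $W\cap iW$. On $W$ the form $H$ is negative outside at most one real line. So (\ref{trace}) shows that $r$ is Levi-concave at $p$.

Move an exceptional point to the origin. By Lemma \ref{levi}, $p\ne0$ and $T_p$ is a linear subspace. Put $l=\C p$. The vectors $X\in T_p$ with $\LL r(p;X)<0$ form a non-empty open set, so we may pick one outside $l$. Choose linear coordinates with $p=(1,0,0)$ and $X=(0,Y)$. Near $p$, in cone coordinates, $l=\{w=0\}$ and $T_p=\{w\in\C Y\}$.

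Let $Q$ be the second-order Taylor polynomial of $w\mapsto r(1,w)$ at $0$. For every small $\eps>0$, Proposition \ref{key} applies at $p$ to $q_\eps=Q+\eps\|w\|^2$. Hence, near $p$,
\begin{equation}\label{incl}
l\subset\partial D\quad\text{and}\quad\{q_\eps<0\}\subset D.
\end{equation}
So $\partial D$ is tangent to the cone $\{q_\eps=0\}$ at $\lambda p$ for all $\lambda$ near $1$. This cone has the same complex tangent hyperplane $T_p$ at all these points. Returning to the linear coordinates, we get $dr(\lambda p)V=0$ for all $V\in T_p$. Differentiation at $\lambda=1$ gives $l\subset\ker H$. Since $T_p=l\oplus\C X$ and $H$ has two negative eigenvalues, $H$ is negative definite on $\C X$. Together with (\ref{trace}), this proves (b).

Next, $Q(\zeta Y)=\frac12H(\zeta X,\zeta X)$. Thus $q_\eps<0$ on $\C Y\setminus\{0\}$ for small $\eps$, and (\ref{incl}) gives (a).

For (c), fix $V\notin T_p$. By Lemma \ref{levi} and (b), the required plane through $p$ is spanned by $X$ and $b-p$ if $b\notin T_p$, by $b-p$ and $V$ if $b\in T_p\setminus l$, and by $X$ and $V$ if $b=p$. If $b\in l\setminus\{p\}$, then every plane through $p$ and $b$ contains the exceptional point $0$, so no such plane exists.
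\end{proof}

\begin{remark}
The hypothesis on $H$ was used only to know that $r$ is Levi-concave at $p$ and that $H$ has at least two negative eigenvalues. So the proof also covers \cite[Proposition 4]{NP}, where $H$ is negative definite on a complex line.
\end{remark}

The second result is \cite[Theorem 6]{NP} without any assumption on the size of the set where $\partial D$ fails to be $\mathcal C^2$-smooth.

\begin{theorem}\label{smooth}
Let $D\subset\C^n$ be a $\mathcal C^1$-smooth open set. Assume that $\partial D$ is $\mathcal C^2$-smooth near a point $b\in\partial D$ and violates the Levi condition at $b$. Then $S=\C^n$.
\end{theorem}

Since the Levi condition characterizes pseudoconvexity in the $\mathcal C^2$-smooth case, this contains the test found in \cite{NP}.

\begin{corollary}
If a $\mathcal C^2$-smooth open set in $\C^n$ has an exceptional point, then it is pseudoconvex.
\end{corollary}

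\begin{proof}[Proof of Theorem \ref{smooth}]
Suppose that the origin is exceptional. It suffices to show that
\begin{equation}\label{ray}
tb\in\partial D,\qquad0<t\le1.
\end{equation}
Indeed, then $0\in\partial D$ and $b$ lies in the real tangent hyperplane of $\partial D$ at $0$. All boundary points close to $b$ satisfy the same hypothesis as $b$, so they lie in this hyperplane too. Thus $\partial D$ is flat near $b$, a contradiction.

Let $r$ be a $\mathcal C^2$-defining function near $b$. By Lemma \ref{levi}, $b\ne0$, so we may assume that $b=(1,0)$ and pass to cone coordinates. By (\ref{mp}), $r_\lambda=0$ on $\partial D$ near $b$. Solving $r=0$ for a real coordinate of $w$, we see that $\partial D$ is the graph of a function independent of $\lambda$. So, near $b$, the set $D$ is defined by the Levi-concave function $q(w)=r(1,w)$. After a dilation of $w$, the function $q$ is Levi-concave for $\|w\|<1$, and $D=\{q<0\}$ in a neighborhood of $\{1\}\times\{\|w\|<1\}$. Put
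$$g=|\lambda-1|^2+\|w\|^2,\qquad E=\{g<1\},$$
$$B=E\cap\{q=0\}\cap\overline{F\cap\{q<0\}}.$$
Then $B$ is closed in $E$, and $\lambda\ne1$ on $B$.
\smallskip

\noindent{\it Claim.} Let $q(w_0)=0$, and let $I\subset E\setminus B$ be a real segment in the line $\{w=w_0\}$ which contains $(1,w_0)$. Then $I\subset\partial D$, and $\nabla q$ is an outer normal of $D$ along $I$.
\smallskip

Indeed, $\{q<0\}\subset D$ near $I$. So Proposition \ref{key}, applied to $q+\eps\|w-w_0\|^2$ with small $\eps>0$, shows that $I\cap F$ is open in $I$. It is also closed and contains $(1,w_0)$. Hence $I\subset F$, and the Claim follows.
\smallskip

If $B=\varnothing$, the Claim with $w_0=0$ gives (\ref{ray}). Suppose that $B\ne\varnothing$. Choose points $y_k\in E\cap F\cap\{q<0\}$ tending to a minimum point of $g|_B$, and put
$$d_k=-q(y_k),\qquad\Phi_k=g+(1+q/d_k)^2.$$
Since $\Phi_k\ge g$ and $\Phi_k(y_k)=g(y_k)<1$, the function $\Phi_k$ attains its minimum on $E\cap F$ at some point $x_k$, and
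$$g(x_k)\le g(y_k),\qquad-2d_k<q(x_k)<0.$$
Passing to a subsequence, we therefore have $x_k\to x=(\lambda_0,w_0)$, where $x$ is again a minimum point of $g|_B$. The half-open segment from $(1,w_0)$ to $x$ avoids $B$, because $g<g(x)$ on it. By the Claim and the $\mathcal C^1$-smoothness of $\partial D$, we get that $x\in\partial D$ and $\nabla q(x)$ is an outer normal at $x$.

On the other hand,
$$\nabla\Phi_k(x_k)=\nabla g(x_k)+s_k\nabla q(x_k)$$
with real numbers $s_k$. The $\lambda$-component of this vector tends to $2(\lambda_0-1)\ne0$. In particular, the vector is non-zero. Since $x_k$ minimizes $\Phi_k$ on $E\cap F$, it follows that $x_k\in\partial D$ and that this vector is an outer normal at $x_k$. By $\mathcal C^1$-smoothness, its direction tends to that of $\nabla q(x)$, which has zero $\lambda$-component. This forces $s_k\to+\infty$.

Take $X$ with $\partial q(x)X=0$ and $\LL q(x;X)<0$. The $\lambda$-component of $X$ is free and $g_\lambda(x)\ne0$, so we may also arrange that $\partial g(x)X=0$. As $\partial g(x)$ and $\partial q(x)$ are linearly independent, there are vectors $X_k\to X$ annihilated by $\partial g(x_k)$ and $\partial q(x_k)$. Then $\partial\Phi_k(x_k)X_k=0$ and
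$$\LL\Phi_k(x_k;X_k)=\|X_k\|^2+s_k\LL q(x_k;X_k)\to-\infty.$$
Thus, for large $k$, the function $\Phi_k$ is Levi-concave at $x_k$ and $(\Phi_k)_\lambda(x_k)\ne0$. This contradicts (\ref{mp}).
\end{proof}

\begin{remark}
The cone in (ii) shows that the $\mathcal C^1$-smoothness in Theorem \ref{smooth} cannot be dropped even at a single point.
\end{remark}

\begin{remark}
We close with a question which the proof above leaves open. Is every $\mathcal C^1$-smooth open set with an exceptional point pseudoconvex? By Theorem \ref{smooth}, such a set satisfies the Levi condition wherever its boundary is $\mathcal C^2$-smooth. Conditions under which this implies pseudoconvexity are studied in \cite{DT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CIL} M.~G.~Crandall, H.~Ishii, P.-L.~Lions, \textit{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

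\bibitem{Hit} S.~Hitotumatu, \textit{On some conjectures concerning pseudo-convex domains}, J. Math. Soc. Japan 6 (1954), 177--195.

\bibitem{Hor} L.~H\"ormander, \textit{Notions of convexity}, Birkh\"auser, Boston, 1994.

\bibitem{Jac} R.~Jacobson, \textit{Pseudoconvexity is a two-dimensional phenomenon}, arXiv:0907.1304.

\bibitem{DT} Nguyen Quang Dieu, P.~J.~Thomas, \textit{Removable sets for pseudoconvexity for weakly smooth boundaries}, arXiv:2504.20817.

\bibitem{NP} N.~Nikolov, P.~Pflug, \textit{Two-dimensional slices of non-pseudoconvex open sets}, arXiv:1103.4323.

\bibitem{NT} N.~Nikolov, P.~J.~Thomas, \textit{Rigid characterizations of pseudoconvex domains}, arXiv:1012.6022.

\bibitem{Por} E.~Porten, \textit{Two-dimensional slices of nonpseudoconvex open sets}, Math. Z. 278 (2014), 19--23.

\bibitem{Slo} Z.~S\l odkowski, \textit{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. 115 (1986), 105--130.

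\end{thebibliography}

\end{document}
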